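\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\zz}{\mathbf z}

\title{Classification of four-strand braids with unknotted closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 20F36}

\begin{document}

\begin{abstract}
We classify, up to conjugacy, the four-strand braids whose closure is the unknot. The classes which admit no Markov destabilization are represented, each exactly once, by explicit words with two integer parameters. We also find all conjugacies among the remaining braids. The proof uses Dehn surgery on double branched covers of tangles and an affine action of $B_4$ on the plane. As an application, two 4-braids with unknotted closure are conjugate if and only if they have the same exponent sum and conjugate images in $\Z^2\rtimes\SL$.
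\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
In 1967 Magnus and Peluso \cite{MP} proved that exactly three conjugacy classes of 3-braids close up to the unknot: those of $\sigma_1\sigma_2$, $\sigma_1\sigma_2^{-1}$ and $\sigma_1^{-1}\sigma_2^{-1}$. On four strands the situation is more complicated. Morton found infinitely many classes \cite{Mo78}, and later \cite{Mo83} the example
$$\sigma_3^{-2}\sigma_2\sigma_3^{-1}\sigma_2\sigma_1^3\sigma_2^{-1}\sigma_1\sigma_2^{-1},$$
which is \emph{irreducible}: it is not conjugate to any \emph{stabilization} $\sigma_3^{\pm1}w$ with $w\in B_3$. Fiedler \cite{Fi} showed that there are infinitely many irreducible classes.

Birman and Menasco \cite{BM} proved that every closed braid representing the unknot can be simplified by exchange moves and destabilizations. Birman and Hirsch \cite{BH} gave a procedure which enumerates these braids, and it was studied by computer in \cite{BBRV}. Such methods produce the conjugacy classes one after another, but do not describe the set of all of them. To our knowledge no description was known for any number of strands larger than three. We give one for four strands.

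For $m,n\geqslant1$ let
$$\mathcal U_m=\{\sigma_1^m\sigma_2^{-1}\sigma_1,\ \sigma_1\sigma_2^{-1}\sigma_1^m\},\qquad
\mathcal V_n=\{\sigma_3^n\sigma_2^{-1}\sigma_3,\ \sigma_3\sigma_2^{-1}\sigma_3^n\}.$$
For $U\in\mathcal U_m$, $V\in\mathcal V_n$ and $j\in\Z$ put
$$\beta(U,V,j)=U\,\sigma_2^{-j}\,V^{-1}\sigma_2^{j}.$$

\begin{theorem}\label{main}
The closure of a 4-braid is the unknot if and only if the braid is conjugate to one of the following:
\begin{itemize}
\item[(I)] $\sigma_3^{\varepsilon}w$, where $\varepsilon=\pm1$ and $w$ is conjugate in $B_3$ to $\sigma_1\sigma_2$, $\sigma_1\sigma_2^{-1}$ or $\sigma_1^{-1}\sigma_2^{-1}$;
\item[(II)] $\beta(U,V,j)$, where $U\in\mathcal U_m$, $V\in\mathcal V_n$, $|m-n|=1$ and $|j|\geqslant2$.
\end{itemize}
\end{theorem}

The next two theorems decide which braids in this list are conjugate.

\begin{theorem}\label{typeII}
The braids of type \textup{(II)} are irreducible, and different triples $(U,V,j)$ give non-conjugate braids.
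\end{theorem}

\begin{theorem}\label{typeI}
Two braids $\sigma_3^\varepsilon w$ and $\sigma_3^{\varepsilon'}w'$ of type \textup{(I)} are conjugate if and only if the pairs $(\varepsilon,w)$ and $(\varepsilon',w')$ are related by a sequence of the moves
\begin{itemize}
\item[(M1)] $(\varepsilon,w)\longleftrightarrow(\varepsilon,\sigma_1w\sigma_1^{-1})$,
\item[(M2)] $(\varepsilon,\sigma_2^i\sigma_1^{\varepsilon'}\sigma_2^l)\longleftrightarrow(\varepsilon',\sigma_2^l\sigma_1^{\varepsilon}\sigma_2^i)$, where $i+l=\pm1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{exchange}
Let $\beta$ be a 4-braid with unknotted closure. If its exponent sum is $\pm3$, then $\beta$ is conjugate to a stabilization. In every case $\beta$ can be turned into a stabilization by conjugating and repeating one and the same exchange move.
\end{corollary}

Only one small representation, defined in Section \ref{affine}, is needed to tell the classes apart:

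\begin{corollary}\label{invariant}
Two 4-braids with unknotted closure are conjugate if and only if they have the same exponent sum and their images in $\Z^2\rtimes\SL$ are conjugate.
\end{corollary}

Our starting point is the theorem of Birman and Menasco, which cuts the knot into two tangles. We study these tangles by the Montesinos trick and the Cyclic Surgery Theorem; Baldwin and Sivek \cite{BS} used a similar strategy to find the 3-braids which complete certain fixed tangles to unknots. Testing irreducibility in $\SL$ is an idea from \cite{Mo83}. That test is not sufficient here (Example \ref{linear}), which is why we keep a translation part.

The rest of this section fixes notation and collects the results we quote. In Section \ref{S2} we deduce Theorem \ref{main} and Corollary \ref{exchange} from the key Proposition \ref{solid}, which is proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} prove Theorems \ref{typeII} and \ref{typeI}, and Section \ref{S6} contains examples and questions.

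\subsection{Braids and tangles}\label{tangles}
From now on we write $a=\sigma_1$, $s=\sigma_2$, $c=\sigma_3$ and $B_3=\langle a,s\rangle$. Conjugacy is denoted by $\sim$, the exponent sum by $e$, and the half twists by $\Delta_3$ and $\Delta_4$. Conjugation by $\Delta_4$ fixes $s$ and exchanges $a$ with $c$; we denote it by a star. Thus a word containing exactly one letter $a^{\pm1}$, or exactly one letter $c^{\pm1}$, is conjugate to a stabilization. We write $\rev\beta$ for the braid $\beta$ read backwards. Inversion and reversal preserve the set of conjugates of braids of type (I), and
\begin{equation}\label{sym}
\begin{aligned}
\beta(U,V,j)^{-1}&\sim\beta(V^*,U^*,-j),\\
\rev\beta(U,V,j)&\sim\beta(\rev U,\rev V,-j).
\end{aligned}
\end{equation}

An \emph{exchange move} replaces $w_1cw_2c^{-1}$ by $w_1c^{-1}w_2c$, where $w_1,w_2\in B_3$.

\begin{theorem}[\cite{BM}; see also {\cite[Theorem 4.3]{BF}}]\label{BM}
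A closed braid representing the unknot can be reduced to the 1-braid by conjugations, exchange moves and destabilizations.
\end{theorem}

So a 4-braid with unknotted closure is conjugate to a stabilization or to some $w_1cw_2c^{-1}$. Conjugation by $as$ preserves $B_3$ and sends $cB_3c^{-1}$ to $\langle s,c\rangle$. In both cases the braid is therefore conjugate to a product
$$PQ,\qquad P\in\langle a,s\rangle,\quad Q\in\langle s,c\rangle.$$
In this form an exchange move replaces $PQ$, up to conjugacy, by $Ps^{\pm2}Qs^{\mp2}$.

We map $B_3$ onto $\SL$ by
$$a\mapsto L=\mat1101,\qquad s^{-1}\mapsto R=\mat1011.$$
The braid $\Delta_3^2$ goes to $-1$, and $\Delta_3^4$ generates the kernel. Let $r(P)$ be the upper right entry of the matrix of $P$, and let $d(P)$ be its trace minus $2$. The closure of $P$ has determinant $|d(P)|$, and $d(Ps^k)=d(P)-k\,r(P)$.

Joining the top of the first strand of $P$ to its bottom gives a tangle with four ends. Let $X(P)$ be the double cover of the ball branched along this tangle. Up to homeomorphism it depends only on the double coset $\langle s\rangle P\langle s\rangle$. We parametrize the slopes on the torus $\partial X(P)$ by the fractions of rational tangles, in such a way that:
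\begin{itemize}
\item filling along $k\in\Z$ gives the double branched cover of the closure of the 3-braid $Ps^k$;
\item filling along $\infty$ corresponds to closing the tangle with a cap and a cup. This gives a 4-plat, so the filled manifold has cyclic fundamental group.
\end{itemize}
The distance between slopes $x/y$ and $x'/y'$ in lowest terms is $|xy'-x'y|$. If $X(P)$ is a solid torus with meridian $x/y$, then $|x-ky|=|d(P)-k\,r(P)|$ for all $k$. So the meridian is $d(P)/r(P)$, and this fraction is in lowest terms.

For $Q\in\langle s,c\rangle$ we close the fourth strand instead, and define $X(Q)$, $r(Q)$, $d(Q)$ by means of $Q^*$. The double branched cover of the closure of $PQ$ is $X(P)\cup X(Q)$, with the slope $f$ on one side glued to the slope $-f$ on the other.

\begin{proposition}\label{solid}
Let $P\in B_3$. Then $X(P)$ is a solid torus if and only if $P\in\langle s\rangle W^{\pm1}\langle s\rangle$, where $W=a$ or $W\in\mathcal U_m$ for some $m\geqslant1$.
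\end{proposition}

For $U\in\mathcal U_m$ one has $d(U^{\pm1})=m+1$ and $r(U^{\pm1})=\pm(2m+1)$. We shall also need the following known fact.

\begin{proposition}\label{lens}
Consider a two-bridge link with Conway notation $(a_1,\dots,a_k)$, where all $a_i\geqslant1$ and $a_1,a_k\geqslant2$. If its double branched cover is also the double branched cover of a closed 3-braid, then $a_i\leqslant2$ for $1<i<k$.
\end{proposition}

\begin{proof}
By \cite[Corollary 4.12]{HR} the link is itself a closed 3-braid. By \cite[Proposition 7.2]{Mu} and \cite[Corollary 8]{St}, it has, up to mirror image, Conway notation $(p)$, $(p,2,q)$ or $(p,1,1,q)$ with $p,q\geqslant1$; see also \cite{Ba}. An end entry equal to $1$ can be added to its neighbour. After this, no interior entry exceeds $2$, and a positive notation with end entries at least $2$ is unique up to reversal.
\end{proof}

\subsection{An affine action}\label{affine}
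The formulae
$$a(x,y)=(x+y,y),\qquad s(x,y)=(x,y-x),\qquad c(x,y)=(x+y-1,y)$$
define a left action of $B_4$ on the plane, and a homomorphism $B_4\to\Z^2\rtimes\SL$. It is a version of the Burau representation at $t=-1$. The only common fixed point of $a$ and $s$ is $O=(0,0)$, and that of $s$ and $c$ is $O'=(0,1)$.

We call two braids \emph{affinely conjugate} if they have the same exponent sum and conjugate images. Conjugation by the reflection $\iota(x,y)=(-x,y)$ inverts each generator, so $\rev\beta$ acts as $\iota\beta^{-1}\iota$. Hence inversion and reversal both respect affine conjugacy.

Let $\beta$ have linear part $M=(M_{ik})$ with trace $T$, and suppose that $D=T-2$ is not zero. Then $\beta$ has a unique fixed point $\zz$. Put
$$F(\vv)=\det(\vv,M\vv),\qquad g(\pp)=F(\pp-\zz).$$
The function $g$ is $\beta$-invariant, and an area-preserving affine conjugacy carries it to the corresponding function of the conjugate. Since $\det(M-1)=-D$, we have $F(\beta\pp-\pp)=-D\,g(\pp)$.

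\begin{lemma}\label{valley}
Let $\xi_t$ $(t\in\Z)$ be the abscissa, respectively the ordinate, of $M^t\vv$.
\begin{itemize}
\item[(i)] We have $\xi_{t-1}+\xi_{t+1}=T\xi_t$. For every $t$, the number
$$I=(\xi_t-\xi_{t+1})^2-D\xi_t\xi_{t+1}$$
equals $-M_{12}F(\vv)$, respectively $M_{21}F(\vv)$.
\item[(ii)] If $|T|>2$ and $|\xi_t|$ is minimal at $t$, then $|I|\geqslant(|T|-2)\,\xi_t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a direct computation. For (ii) assume $\xi_t\neq0$ and write $\xi_{t\pm1}=\lambda_\pm\xi_t$. Then $|\lambda_\pm|\geqslant1$, $\lambda_++\lambda_-=T$ and $I=(1-\lambda_+\lambda_-)\xi_t^2$. If $\lambda_+$ and $\lambda_-$ have the same sign, their product is at least $|T|-1$. Otherwise it is at most $-|T|-1$.
\end{proof}

Consider now a braid $c^\varepsilon w$ of type (I), where $w$ has matrix $\mat\alpha bk\delta$. The trace $\tau=\alpha+\delta$ is $3$ if $e(w)=0$ and $1$ otherwise. The braid sends $O$ to $(-\varepsilon,0)$, and $F(-\varepsilon,0)=M_{21}=k$. Therefore
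\begin{equation}\label{stab}
T=\tau+\varepsilon k,\qquad\text{and, if $D\neq0$,}\quad g(O)=-\frac kD,\quad |g(O)|\leqslant1+\frac1{|D|}.
\end{equation}

\section{Proposition \ref{solid} implies Theorem \ref{main}}\label{S2}

We first show that a non-trivial knot exterior cannot occur in the case which interests us.

\begin{lemma}\label{surgery}
Suppose that $X(P)$ is the exterior of a knot in $S^3$ whose meridian $\mu$ has distance $\rho\geqslant3$ from $\infty$. Then $X(P)$ is a solid torus.
\end{lemma}

\begin{proof}
The slope $\infty$ is a non-integral surgery slope of the knot, and the surgered manifold has cyclic fundamental group. By the Cyclic Surgery Theorem \cite[Corollary 1]{CGLS} the knot is trivial or a torus knot. Assume that it is a $(p,\pm q)$-torus knot with $p,q\geqslant2$.

The fillings with cyclic fundamental group are those at distance $1$ from the slope of the Seifert fibre \cite{Moser}. This applies to both $\infty$ and $\mu$. So the fibre slope is an integer $k_0$, and $\mu=k_0\pm1/\rho$. The integer slope $k_1=k_0\mp1$ has distance $1$ from the fibre and distance $h=\rho+1\geqslant4$ from $\mu$.

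Filling along $k_1$ thus gives a Seifert space over $S^2$ with two exceptional fibres, of orders $p$ and $q$, whose first homology has order $hpq\pm1$. For one of its orientations, its Seifert invariants satisfy
$$b+\frac xp+\frac yq=h\pm\frac1{pq},\qquad b\in\Z,\quad 0<x<p,\quad 0<y<q.$$
It follows that $b\geqslant 2+\frac1p+\frac1q-\frac1{pq}$, so $b\geqslant3$. Expand $x/p=[0;a_1,\dots,a_k]$ and $y/q=[0;b_1,\dots,b_l]$ as continued fractions with $a_k,b_l\geqslant2$. The filled manifold is the double branched cover of the two-bridge link $(a_k,\dots,a_1,b,b_1,\dots,b_l)$. It is also the double branched cover of the closure of $Ps^{k_1}$. This contradicts Proposition \ref{lens}.
\end{proof}

Next we deal with small values of $j$. For $x\in\{a,c\}$ and $p\in\Z$ the braid relation gives
\begin{gather*}
sx^ps^{-1}=x^{-1}s^px,\qquad s^{-1}x^ps=xs^px^{-1},\\
x^psx=sxs^p,\qquad x^ps^{-1}x^{-1}=s^{-1}x^{-1}s^p.
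\end{gather*}

\begin{lemma}\label{small}
Let $U\in\mathcal U_m$ and $V\in\mathcal V_n$.
\begin{itemize}
\item[(i)] The braid $\beta(U,V,0)$ is conjugate to a stabilization.
\item[(ii)] So is $\beta(U,V,1)$, except possibly when $m,n\geqslant2$, $U=a^ms^{-1}a$ and $V=cs^{-1}c^n$. In that case it is conjugate to $\beta(as^{-1}a^{m-1},c^{n-1}s^{-1}c,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $U=a^ps^{-1}a^q$ and $V^{-1}=c^{-p'}sc^{-q'}$, with $\{p,q\}=\{1,m\}$ and $\{p',q'\}=\{1,n\}$.

(i) The braid is conjugate to $a^pc^{-q'}(s^{-1}c^{-p'}s)(s^{-1}a^qs)$. If $q'=1$, this equals $a^ps^{-p'}c^{-1}s^{-1}a^qs$. If $p=1$, it is conjugate to $c^{-q'}s^{-1}c^{-p'}s\,as^q$. Otherwise $q=p'=1$, and it is conjugate to $c^{-n}fa^m$ with $f=s^{-1}c^{-1}as$. Since $fa=cf$, this equals $c^{m-n}f$. In each of the three words, one of $a$ and $c$ occurs only once.

(ii) We have
$$\beta(U,V,1)\sim(sa^ps^{-1})\,a^q\,(s^{-1}c^{-p'}s)\,c^{-q'}\sim(c^{-q'-1}s^pc)\,(a^{q+1}s^{-p'}a^{-1}).$$
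If $p=1$, the first bracket equals $scs^{-q'-1}$, and $c$ occurs once. If $p'=1$, the second equals $s^{-1}a^{-1}s^{q+1}$, and $a$ occurs once. Otherwise we are in the exceptional case, and the braid is conjugate to $c^{-2}s^mca^2s^{-n}a^{-1}$. On the other hand
\begin{align*}
\beta(as^{-1}a^{m-1},c^{n-1}s^{-1}c,2)&\sim s\,(sas^{-1})\,a^{m-1}s^{-1}(s^{-1}c^{-1}s)\,c^{1-n}\\
&\sim a^{-1}(sa^ms^{-1})\,c\,(s^{-1}c^{-n}s)=a^{-2}s^mac^2s^{-n}c^{-1}.
\end{align*}
The two results are exchanged by the star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\in\mathcal U_m$, $V\in\mathcal V_n$ and $\varepsilon,\varepsilon'=\pm1$, and put $N=(2m+1)(2n+1)$. For $P=s^lU^\varepsilon s^k$ and $Q=V^{\varepsilon'}$, both $X(P)$ and $X(Q)$ are solid tori by Proposition \ref{solid}. The distance between their meridians is
\begin{equation}\label{det}
|d(P)r(Q)+d(Q)r(P)|=
\begin{cases}
|m+n+1+(1-\varepsilon(k+l))N|&\text{if }\varepsilon'=\varepsilon,\\
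|n-m-\varepsilon(k+l)N|&\text{if }\varepsilon'=-\varepsilon.
\end{cases}
\end{equation}
Since $1<m+n+1<N-1$, this equals $1$ exactly when $\varepsilon'=-\varepsilon$, $k+l=0$ and $|m-n|=1$. In particular the double branched cover of the closure of a braid of type (II) is $S^3$, so the closure is the unknot \cite{Wa}. Braids of type (I) close to the unknot by Markov's theorem.

Conversely, let $\beta$ have unknotted closure. If $\beta$ is conjugate to a stabilization, then it is conjugate to a braid of type (I) by \cite{MP}. So assume that $\beta$ is irreducible, and write $\beta\sim PQ$ as in Section \ref{tangles}. Then $X(P)\cup X(Q)=S^3$. A torus in $S^3$ bounds a solid torus, so after replacing $PQ$ by $Q^*P^*$ if necessary, $X(Q)$ is a solid torus.

By irreducibility $Q\notin\langle s\rangle c^{\pm1}\langle s\rangle$. So Proposition \ref{solid} gives $Q\in\langle s\rangle V^{\pm1}\langle s\rangle$ with $V\in\mathcal V_n$. Now $X(P)$ is a knot exterior whose meridian has distance $|r(Q)|=2n+1\geqslant3$ from $\infty$. By Lemma \ref{surgery} it is a solid torus. As before, $P\in\langle s\rangle U^{\pm1}\langle s\rangle$ with $U\in\mathcal U_m$.

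By \eqref{det} we have $|m-n|=1$, and $\beta$ is conjugate to some $\beta(U,V,j)$ or to its inverse. By \eqref{sym} we may assume the former. Finally, suppose $|j|\leqslant1$. Lemma \ref{small}, applied to $\beta$ or to $\rev\beta$, shows that $\beta$ is conjugate to a braid of type (II).
\end{proof}

\begin{proof}[Proof of Corollary \ref{exchange}]
A braid of type (II) has exponent sum $m-n=\pm1$. An exchange move changes $j$ by $2$. By Lemma \ref{small} and \eqref{sym}, the value $j=0$ and at least one of the values $j=\pm1$ give a conjugate of a stabilization.
\end{proof}

\section{Proof of Proposition \ref{solid}}\label{S3}

\subsection{Outline of the proof, notation}
A compact orientable 3-manifold bounded by a torus is a solid torus if and only if its fundamental group is $\Z$. We present $\pi_1X(P)$ with two generators and one relator. Such a group is $\Z$ if and only if the relator is \emph{primitive}, that is, part of a basis \cite[Proposition II.5.10]{LS}. We then put $P$ into a normal form and apply the following criterion of \cite{CMZ}.

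\emph{A cyclically reduced primitive word in two letters never contains a letter together with its inverse. If both letters occur, then in the cyclic word one of them has only exponents $\pm1$, and the exponents of the other differ by at most $1$.}

The group of the tangle is $\langle x_1,x_2,x_3\mid P_*(x_1)=x_1\rangle$, where $P\mapsto P_*$ is Artin's action. To obtain $\pi_1X(P)$ we add the relations $x_i^2=1$ and pass to the words of even length. In $\Z/2*\Z/2*\Z/2$ these words form a free group $\mathbb F$ on $u=x_1x_2$ and $v=x_2x_3$, and
$$a_*\colon(u,v)\mapsto(u,uv),\qquad s^{-1}_*\colon(u,v)\mapsto(uv,v).$$
The induced matrices on the abelianization are $L$ and $R$.

The element $P_*(x_1)x_1$ is inverted by conjugation with $x_1$. Its normal closure is therefore the same in $\mathbb F$ as in the free product. Since $\omega=x_1x_2x_3=x_1v$ is fixed by $P_*$, this element equals $P_*(v)v^{-1}$. Hence
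$$\pi_1X(P)=\langle u,v\mid \rho_P\rangle,\qquad \rho_P=v^{-1}P_*(v).$$

The full twist $\Delta_3^2$ acts by $y\mapsto\omega y\omega^{-1}$. We have
\begin{equation}\label{omega}
\omega^2=\kappa:=uv^{-1}u^{-1}v,\qquad \omega y\omega^{-1}=uv^{-1}\,\bar y\,vu^{-1}\quad(y\in\mathbb F),
\end{equation}
where $y\mapsto\bar y$ is the automorphism which inverts $u$ and $v$.

\subsection{A normal form}
If $r(P)=0$, then $P=\Delta_3^{2k}s^i$. The image of $\rho_P$ in the abelianization is then $0$ or $-2v$, so $\rho_P$ is not primitive. From now on $r(P)\neq0$.

Call $W$ \emph{admissible} if it is a positive word in $a$ and $s^{-1}$ which begins and ends with $a$.

\begin{lemma}\label{normal}
Either $P$ or its mirror image lies in $\langle s\rangle\Delta_3^{2k}W\langle s\rangle$ for some $k\geqslant0$ and some admissible $W$, whose matrix $\mat\alpha r\gamma\delta$ satisfies $1\leqslant\alpha,\delta\leqslant r$.
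\end{lemma}

\begin{proof}
Multiply the matrix of $P$ by $\pm1$, and on both sides by powers of $R$, so as to obtain $1\leqslant\alpha,\delta\leqslant r$. Then $\gamma\geqslant0$, so the matrix is a positive word in $L$ and $R$. The inequalities say precisely that this word begins and ends with $L$. Thus $P\in\langle s\rangle\Delta_3^{2k}W\langle s\rangle$ with $W$ admissible and $k\in\Z$.

It remains to see that taking the mirror image replaces $k$ by $-k-1$. If $W=a$, use $a^{-1}=\Delta_3^{-2}s^2as^2$. Otherwise the mirror image of $W$ is
$$\Delta_3^{-1}s^{-1}W_1s^{-1}\Delta_3=\Delta_3^{-2}\,s\,(aW_1a)\,s$$
for some positive word $W_1$ in $a$ and $s^{-1}$.
\end{proof}

The list in Proposition \ref{solid} is closed under mirror images. So we may assume that $P=\Delta_3^{2k}W$ as in the lemma.

\subsection{The primitive relators}
The substitutions $a_*$ and $s_*^{-1}$ send Christoffel words to Christoffel words \cite[Part I, Chapter 2]{BLRS}. Thus $W_*(v)$ is the lower Christoffel word with $r$ letters $u$ and $\delta$ letters $v$:
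$$W_*(v)=u^{n_1}v\cdots u^{n_\delta}v,\qquad n_1+\dots+n_i=\lceil ir/\delta\rceil.$$
Write $W_*(v)=Cv$. The word $C$ is positive and begins with $u$.

Suppose first that $k\geqslant1$. By \eqref{omega},
$$\rho_P=\begin{cases}
v^{-1}\kappa^h\,C\,uvu^{-1}\,\kappa^{-(h-1)}&\text{if }k=2h,\\
v^{-1}\kappa^h\,uv^{-1}\,\bar C\,u^{-1}\,\kappa^{-h}&\text{if }k=2h+1.
\end{cases}$$
Both words are cyclically reduced and contain $u$ as well as $u^{-1}$. They are not primitive.

So let $k=0$. Then $\rho_P$ is conjugate to $C$. Note that $r$ and $\delta$ determine $W$, because $\alpha\delta\equiv1\pmod r$.
\begin{itemize}
\item If $\delta=1$, then $C=u^r$. This is primitive only for $r=1$, that is, for $W=a$.
\item If $\delta=2$, then $C$ is conjugate to $u^rv$ and is primitive. Here $r=2m+1$ and $W=a^ms^{-1}a$.
\item If $\delta\geqslant3$, put $q=\lfloor r/\delta\rfloor\geqslant1$. Then $n_1=q+1$, $n_\delta=q$, and all $n_i$ lie in $\{q,q+1\}$. The word $C$ is conjugate to $u^{2q+1}vu^{n_2}v\cdots u^{n_{\delta-1}}v$. The criterion forces $q=1$ and $n_2=\dots=n_{\delta-1}=2$. Then $r=2\delta-1$ and $W=as^{-1}a^{\delta-1}$. For this $W$, the word $C$ is conjugate to $u(u^2v)^{\delta-1}$ and is primitive.
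\end{itemize}
This proves Proposition \ref{solid}.\qed

\section{Proof of Theorem \ref{typeII}}\label{S4}

\subsection{Outline of the proof, notation}
We prove the stronger statement in which conjugacy is replaced by affine conjugacy. First we show that $|g|$ is too large on $\Z^2$ for a braid of type (II) to be affinely conjugate to one of type (I). Then we recover the triple $(U,V,j)$, up to reversal, from the linear part. Finally we distinguish each braid from its reverse.

By \eqref{sym} it is enough to treat exponent sum $1$, so $m=n+1$. Fix $\beta=\beta(U,V,j)$ with $j\geqslant2$; negative $j$ will be reached by reversal. Put
$$r=2n+3,\qquad r'=2n+1,\qquad N=rr'.$$
The linear parts of $U$ and $V$ are $\mat{u_1}r1{u_2}$ and $\mat{v_1}{r'}1{v_2}$, where $\{u_1,u_2\}=\{2,n+2\}$ and $\{v_1,v_2\}=\{2,n+1\}$. Since $U$ fixes $O$ and $V$ fixes $O'$, we have
\begin{equation}\label{steps}
\begin{aligned}
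U(x,y)&=\Bigl(X,\ \frac{u_2X-x}r\Bigr),& X&=u_1x+ry,\\
V^{-1}(x,y)&=\Bigl(X,\ 1-\frac{v_1X-x}{r'}\Bigr),& X&=v_2x-r'(y-1).
\end{aligned}
\end{equation}

For a point $\pp$, let $x_{2t+1}$ be the abscissa of $\beta^t\pp$, and let $x_{2t+2}$ be that of $V^{-1}s^j\beta^t\pp$. The map $s^{\mp j}$ keeps $x$ and adds $\pm jx$ to $y$. Eliminating the ordinates from \eqref{steps} gives
\begin{equation}\label{rec}
\begin{aligned}
r'x_{i+1}-r\,x_{i-1}&=Ax_i+N\quad(i\text{ even}),& A&=Nj+u_1r'-v_1r,\\
r\,x_{i+1}-r'x_{i-1}&=Bx_i+N\quad(i\text{ odd}),& B&=Nj-u_2r'+v_2r.
\end{aligned}
\end{equation}
Here $B-A=(n+3)r-(n+4)r'=5$. The trace of the product of the two transfer matrices is $T=AB/N+r/r'+r'/r$. Since $u_1r'-v_1r\geqslant-(2n^2+n+1)>-N/2$, we obtain
\begin{equation}\label{D}
A>\tfrac32N>r+r',\qquad D=\frac{(A+1)(A+4)}N>\tfrac32A+6.
\end{equation}

From \eqref{steps} and \eqref{rec}, the linear part of $\beta$ has upper right entry $-A$, and that of its conjugate $V^{-1}s^jUs^{-j}$ has upper right entry $B$. For the fixed point $\zz$, the terms $x_i$ with odd and even index are
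\begin{equation}\label{zeta}
\zeta_1=-\frac{A+2}D\qquad\text{and}\qquad\zeta_2=-\frac{A+3}D.
\end{equation}
Both lie in $(-1,0)$.

Finally, for $\pp=(0,y)$ we have $x_1=0$ and $x_3=r-A(y-1)$. Using Lemma \ref{valley}(i) and $(A+2)^2=ND-A$, we get $A\,g(\pp)=(x_3-r)(x_3+r')-Ax_3+A/D$. That is,
\begin{equation}\label{line}
g(0,y)=Ay(y-1)-(r+r')y+r'+\frac1D.
\end{equation}

\subsection{Irreducibility}
\begin{lemma}\label{irr}
The braid $\beta$ is not affinely conjugate to a braid of type \textup{(I)}.
\end{lemma}

\begin{proof}
Otherwise \eqref{stab} gives $\pp\in\Z^2$ with $|g(\pp)|\leqslant1+1/D$. Put $\xi_i=x_i-\zeta_1$ for odd $i$ and $\xi_i=x_i-\zeta_2$ for even $i$. These numbers lie in a discrete set, so Lemma \ref{valley} applies to $\beta$ and to $V^{-1}s^jUs^{-j}$. It gives an odd index and an even index at which
$$\xi_i^2\leqslant\frac{B(D+1)}{D^2}<1;$$
the last inequality holds because $D\geqslant B+1$.

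The $\xi_i$ satisfy \eqref{rec} without the term $N$. Therefore
$$|\xi_i|\leqslant\frac{r+r'}A\max(|\xi_{i-1}|,|\xi_{i+1}|),$$
where the constant is less than $1$. It follows that the indices with $|\xi_i|<1$ form an interval. This interval contains two consecutive indices, so $x_i,x_{i+1}\in\{0,-1\}$ for some $i$.

By \eqref{steps}, either $x_{i+1}\equiv u_1x_i\pmod r$ or $x_{i+1}\equiv v_2x_i\pmod{r'}$. Since $1<u_1<r$ and $1<v_2<r'$, this forces $x_i=x_{i+1}=0$. Then \eqref{steps} shows that the $\beta$-orbit of $\pp$ contains $O$ or $O'$. But \eqref{line} gives $g(O)=r'+1/D$ and $g(O')=-r+1/D$, and both exceed $1+1/D$ in absolute value.
\end{proof}

\subsection{The linear part}
\begin{lemma}\label{words}
For $m=n+1$ and $|j|\geqslant2$, the conjugacy class of $M$ in $\SL$ determines $(U,V,j)$ up to replacing it by $(\rev U,\rev V,-j)$.
\end{lemma}

\begin{proof}
Let $j\geqslant2$ and $i=j-1$. In this proof $U$ and $V$ stand for their linear parts. Write $U=LU'$ and $V^{\mathsf T}=RV'$, with $U'$ and $V'$ positive words in $L$ and $R$. For $J=\mat0{-1}10$ we have $(R^jV)^{-1}=JV^{\mathsf T}L^jJ^{-1}$, $RJR=-L$ and $LJ^{-1}L=-R$. Hence $M=UR^jV^{-1}R^{-j}$ is conjugate to the positive word
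$$U'R^iL\,V'L^iR.$$
Two positive words containing both letters are conjugate in $\SL$ only if they agree as cyclic words. Table \ref{runs} lists the lengths of the maximal runs of $L$ and of $R$ in our cyclic word. These two multisets, and the trace, do not change when $\beta$ is reversed. So it suffices to recover the row of the table, $n$ and $i$ from them.

\begin{table}[htb]
$$\begin{array}{|c|c|c|c|}
\hline
U&V&\text{runs of }L&\text{runs of }R\\
\hline
L^{n+1}RL&L^nRL&n,\,1,\,2,\,i&1,\,i,\,n,\,1\\
L^{n+1}RL&LRL^n\ (n\geqslant2)&n,\,1,\,1,\,1,\,i&1,\,i,\,n-1,\,1,\,1\\
LRL^{n+1}&L^nRL&n+1,\,2,\,i&i,\,n,\,2\\
LRL^{n+1}&LRL^n\ (n\geqslant2)&n+1,\,1,\,1,\,i&i,\,n-1,\,1,\,2\\
\hline
\end{array}$$
\caption{}\label{runs}
\end{table}

Form the sum of $t^{\ell}$ over the lengths $\ell$ of the runs of $L$, and subtract the same sum for $R$. In the four rows we get
$$t^2-t,\qquad t^n-t^{n-1},\qquad t^{n+1}-t^n,\qquad t^{n+1}-t^{n-1}-t^2+t.$$
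The number of runs and the degree of this polynomial identify the row. In the last three rows the degree gives $n$, and the length of the word then gives $i$.

In the first row the runs give the unordered pair $\{n+1,j\}$. There $A=Nj-1$, so $D=4(n+1)^2j^2-j(j-3)$. Thus we know $j(j-3)$, and this determines $j\geqslant2$.
\end{proof}

\subsection{A braid and its reverse}
\begin{lemma}\label{reverse}
The braids $\beta$ and $\rev\beta$ are not affinely conjugate.
\end{lemma}

\begin{proof}
Suppose that they are. Since $\rev\beta$ acts as $\iota\beta^{-1}\iota$, there is an affine automorphism $\theta$ of $\Z^2$ with $\theta\beta\theta^{-1}=\beta^{-1}$, whose linear part $\Theta$ has determinant $-1$. It fixes $\zz$. From $\Theta M=M^{-1}\Theta$ we get $F\circ\Theta=F$, and so $g\circ\theta=g$. We are free to replace $\theta$ by $\beta^t\theta$.

The group $\Lambda=(M-1)^{-1}\Z^2/\Z^2$ has order $D$ and contains the class of $\zz$. By \eqref{zeta}, the integral affine function $x_1-x_2$ takes the value $1/D$ at $\zz$. So $\zz$ generates $\Lambda$. Therefore $\Theta$, like $M$, acts trivially on $\Lambda$.

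Let $\vv=(M-1)^{-1}(0,1)$. Both $\vv$ and $M\vv$ have abscissa $-A/D$, so the invariant $I$ of Lemma \ref{valley} equals $-A^2/D$. The vector $\Theta\vv$ has the same invariant, and the abscissa of $M^t\Theta\vv$ is $y_t-A/D$ with $y_t\in\Z$. This gives
$$(y_t-y_{t+1})^2-Dy_ty_{t+1}+A(y_t+y_{t+1})=0$$
for all $t$. By Lemma \ref{valley}(ii), some $t$ satisfies $|y_t-A/D|\leqslant A/D$. For this $t$ we have $y_t\in\{0,1\}$.

If $y_t=1$, then $Y^2-(D-A+2)Y+A+1$ has two integer roots. Their product is $A+1$, and by \eqref{D} their sum exceeds $2+(A+1)/2$. So they are $1$ and $A+1$, and $D=2A$. By \eqref{D} this makes $A$ a divisor of $4$, which is impossible.

Hence $y_t=0$. Then $y_{t-1},y_{t+1}\in\{0,-A\}$, and their sum is $-A$, so one of them vanishes. Two consecutive abscissae determine a vector, because $M_{12}\neq0$. Thus $\Theta\vv$ lies in the $M$-orbit of $\vv$, and we may assume that $\Theta\vv=M\vv$. Then
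$$\Theta(0,1)=(M^{-1}-1)\Theta\vv=(1-M)\vv=-(0,1).$$
As $\det\Theta=-1$ and $\theta$ fixes $\zz$, the map $\theta$ preserves abscissae. So $\theta(0,y)=(0,h-y)$ for some $h\in\Z$. Invariance of \eqref{line} requires $h=1+(r+r')/A$, which is not an integer by \eqref{D}.
\end{proof}

Lemmas \ref{irr}, \ref{words} and \ref{reverse}, together with \eqref{sym}, prove Theorem \ref{typeII}.\qed

\section{Proof of Theorem \ref{typeI}}\label{S5}

\subsection{Outline of the proof, notation}
Both moves preserve the conjugacy class: (M1) because $a$ commutes with $c$, and (M2) because
\begin{equation}\label{swap}
f\,(c^{\varepsilon'}s^la^\varepsilon s^i)\,f^{-1}=c^\varepsilon s^ia^{\varepsilon'}s^l\qquad\text{for }f=c^\varepsilon s^i\Delta_4.
\end{equation}
For the converse we only assume that $\beta=c^\varepsilon w$ and $\beta'=c^{\varepsilon'}w'$ are affinely conjugate. Let $\mat\alpha bk\delta$ be the matrix of $w$ and $\tau$ its trace, and use primes for $w'$. Small values of $k$ will be handled by inspection, and the others by Lemma \ref{valley}.

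The matrix determines $w$, because it determines $e(w)$. Indeed $e(w)=0$ if $\tau=3$, while for $\tau=1$ we have $e(w)=2$ if $k<0$ and $e(w)=-2$ if $k>0$. Up to (M1), the braid $w$ is therefore determined by $\tau$, by $k$, and by the residue of $\delta$ modulo $k$. This residue satisfies
\begin{equation}\label{cong}
\delta^2-\tau\delta+1\equiv0\pmod k.
\end{equation}

\begin{lemma}\label{fixO}
If $\varepsilon=\varepsilon'$ and an element of $\Z^2\rtimes\SL$ which fixes $O$ conjugates $\beta'$ to $\beta$, then the two pairs are related by \textup{(M1)}.
\end{lemma}

\begin{proof}
The element also fixes $\beta O=\beta'O=(-\varepsilon,0)$. So it is a power of $L$ and commutes with $c$. Hence it conjugates the matrix of $w'$ to that of $w$.
\end{proof}

\subsection{The case $|k|,|k'|\leqslant10$}
By \eqref{cong}, $|k|\in\{1,3,7\}$ if $\tau=1$, and $|k|\in\{1,5\}$ if $\tau=3$. The residue of $\delta$ is unique except for $|k|=7$, where there are two. Thus, up to (M1), the braids $w$ with $e(w)=2$ are the $s^ias^{1-i}$ with $i=1,2,3,-2$. They have $k=-1,-3,-7,-7$.

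The moves are compatible with inversion, so we may assume $e(\beta)>0$. If $e(\beta)=3$, then $\varepsilon=1$ and $e(w)=2$. The trace $T=1+k$ determines $k$, and the two pairs with $k=-7$ are related by (M2).

If $e(\beta)=1$ and $\varepsilon=-1$, then $e(w)=2$. The move (M2) leads to a pair with $\varepsilon=1$, $\tau=3$ and $k=T-3\in\{-1,1,5\}$. So we may assume $\varepsilon=\varepsilon'=1$ and $\tau=\tau'=3$. Then $T=3+k$ determines the pair up to (M1).

\subsection{The case $|k|\geqslant11$}
Put $K=\varepsilon k$ and $\eta=\tau-2=\pm1$, so that $D=K+\eta$. The exponent sums and the traces of $\beta$ and $\beta'$ agree. Hence either $\varepsilon'=\varepsilon$ and $k'=k$, or $\varepsilon'=-\varepsilon$, $\tau'=4-\tau$ and $\varepsilon'k'=K+2\eta$.

Let $h\in\Z^2\rtimes\SL$ conjugate $\beta'$ to $\beta$, and let $\pp=h(O)$. By \eqref{stab}, $g(\pp)=-k'/D$. The points $O$, $\beta O$, $\beta^2O$ have ordinates $0$, $0$, $-K$, so the fixed point of $\beta$ has ordinate $K/D=1-\eta/D$. Write the ordinate of $\beta^t\pp$ as $1+Y_t$. Lemma \ref{valley}(i), applied to $\xi_t=Y_t+\eta/D$, gives $Y_{t-1}+Y_{t+1}=TY_t+\eta$ and
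\begin{equation}\label{Y}
(Y_t-Y_{t+1})^2-DY_tY_{t+1}-\eta(Y_t+Y_{t+1})=\frac{1-kk'}D=\eta-\varepsilon\varepsilon'K.
\end{equation}
By Lemma \ref{valley}(ii), some $t$ satisfies
$$\xi_t^2\leqslant\frac{|K|+2}{|K|-5}\leqslant\frac{13}6.$$
Since $|D|\geqslant10$, we may replace $h$ by $\beta^th$ and assume $Y_0\in\{-1,0,1\}$.

\smallskip
\emph{Case 1: $Y_0=-1$ and $\varepsilon'=\varepsilon$.} Equation \eqref{Y} gives $Y_{\pm1}\in\{-1,-1-K\}$, and their sum is $-2-K$. So we may assume $Y_0=Y_1=-1$. Then $\pp=(x,0)$ with $kx=0$, that is, $\pp=O$. Lemma \ref{fixO} applies.

\smallskip
\emph{Case 2: $Y_0=-1$ and $\varepsilon'=-\varepsilon$, or $Y_0=1$.} As an equation for $Y_1$, \eqref{Y} has discriminant
$$\begin{array}{ll}
(K+4)^2-16&\text{if }Y_0=-1,\\
(K-2\varepsilon\varepsilon')^2-16&\text{if }Y_0=1,\ \eta=-1,\\
(K+2)^2+16&\text{if }Y_0=1,\ \eta=1,\ \varepsilon'=\varepsilon,\\
(K+6)^2-16&\text{if }Y_0=1,\ \eta=1,\ \varepsilon'=-\varepsilon.
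\end{array}$$
For an integer $X$, the number $X^2\pm16$ can be a square only if $|X|\leqslant5$. This leaves only the last line, with $K=-11$. But then $|k'|=9$, which \eqref{cong} excludes.

\smallskip
\emph{Case 3: $Y_0=0$.} After conjugating $\beta$ by a power of $a$, which changes the pair by (M1), we have $\pp=O'$. Then $\delta=1+Y_1$ and $\alpha=1+\eta-Y_1$. By \eqref{Y},
$$bk=\alpha\delta-1=\eta+\eta Y_1-Y_1^2=\varepsilon'k.$$
So $b=\varepsilon'$, and $w$ has the same matrix as $s^ia^{\varepsilon'}s^l$ for suitable $i$ and $l$. The trace gives $i+l=\pm1$. Thus this braid has unknotted closure, and it equals $w$.

The move (M2) replaces $(\varepsilon,w)$ by $(\varepsilon',w'')$ with $w''=s^la^\varepsilon s^i$. The braid $\Delta_4$ sends the common fixed point of $a$ and $s$ to that of $c$ and $s$, so the braid $f$ of \eqref{swap} sends $O$ to $O'$. Hence $f^{-1}h$ fixes $O$ and conjugates $\beta'$ to $c^{\varepsilon'}w''$. Lemma \ref{fixO} finishes the proof of Theorem \ref{typeI}.\qed

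\begin{proof}[Proof of Corollary \ref{invariant}]
By Theorem \ref{main} we may assume that both braids have type (I) or (II). Sections \ref{S4} and \ref{S5} show that two such braids which are affinely conjugate are conjugate. The converse is clear.
\end{proof}

\section{Examples and questions}\label{S6}

We first locate Morton's braid in the list.

\begin{example}\rm
Morton's braid is a cyclic permutation of $\beta(a^3s^{-1}a,cs^{-1}c^2,1)$. It falls under the exceptional case of Lemma \ref{small}, so its representative of type (II) is
$$\beta(as^{-1}a^2,cs^{-1}c,2)=\sigma_1\sigma_2^{-1}\sigma_1^2\sigma_2^{-2}\sigma_3^{-1}\sigma_2\sigma_3^{-1}\sigma_2^2.$$
This is one of the eight shortest words of type (II), which have eleven letters.
\end{example}

The translation part cannot be dropped from Corollary \ref{invariant}.

\begin{example}\label{linear}\rm
The irreducible braid $\beta(a^4s^{-1}a,c^3s^{-1}c,2)$ has exponent sum $1$ and linear part $M=\mat{287}{-125}{62}{-27}$. Here $T=260$ and $F(3,1)=-259$. In a positive basis beginning with $(3,1)$, the lower left entry of $M$ is $-259$, so $LM$ has trace $1$. Hence $M$ is conjugate to the linear part of a braid $c^{-1}w$ of type (I), which also has exponent sum $1$.
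\end{example}

In Theorem \ref{typeI} the move (M2) may be needed twice.

\begin{example}\rm
The pairs $(-1,s^3as^{-2})$ and $(-1,s^{-2}as^3)$ have $k=-7$ and different residues $\delta$, so they are not related by (M1). Under (M2) each becomes a pair with $\varepsilon=1$, $\tau=3$ and $k=5$, and these two pairs are related by (M1). The two negative stabilizations are therefore conjugate.
\end{example}

For $m=n$, formula \eqref{det} shows that the closure of $\beta(U,V,j)$ is the trivial link with two components.

\begin{question}
Is every irreducible 4-braid whose closure is the trivial two-component link conjugate to some $\beta(U,V,j)$ with $m=n$?
\end{question}

Theorem \ref{BM} holds for any number of strands. On five strands, however, it cuts the knot along a sphere with six punctures, and the argument of Section \ref{S2} no longer applies.

\begin{question}
Do the irreducible 5-braids with unknotted closure fall into finitely many families with integer parameters?
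\end{question}

\end{document}
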